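\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mv}{\mathsf{M}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

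\begin{document}

\title[The norm of the vector Riesz transform]{Lower $L^p$-bounds for the sign of the Hodge--Dirac operator and the norm of the vector Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $n\ge 2$ and $1<p<\infty$, $p\ne 2$, the norm of the vector Riesz transform on $L^p(\RR^n)$ is strictly larger than $\cot(\pi/2p^*)$, the norm of each of its components. The same holds for the best constant in the reverse inequality, and for Witten Laplacians on all complete Riemannian manifolds of dimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{vector Riesz transform} on $\RR^n$ is the operator
$$R=(R_1,\dots,R_n)=\nabla\Delta^{-1/2},\qquad \Delta=\nabla^*\nabla .$$
Stein \cite{Stein} discovered that for $1<p<\infty$ the norms $\|Rf\|_p$ and $\|f\|_p$ are equivalent with constants independent of $n$; other proofs were given in \cite{DR, Pisier}. For $n=1$ we are dealing with the Hilbert transform, and by a theorem of Pichorides \cite{Pich} both best constants are equal to
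$$c_p:=\cot\frac{\pi}{2p^*},\qquad p^*:=\max\Big\{p,\frac{p}{p-1}\Big\}.$$
Iwaniec and Martin \cite{IM} and Ba\~nuelos and Wang \cite{BW} showed that each component $R_j$ has norm $c_p$ in every dimension. For the full vector they obtained upper bounds, namely an absolute multiple of $c_p$ for $p\ge2$ in \cite{IM} and $2(p^*-1)$ in \cite{BW}. The problem of the best constant is posed in \cite{Ban1} and discussed at length in \cite{Ban2}. The natural candidate is $c_p$. It is the only lower bound we know of in the literature, and it is asymptotically correct as $p\to\infty$ (see \cite{Ban2}).

The question makes sense on any complete Riemannian manifold $M$ with a measure $m(\dd x)=\rho(x)\ud x$, where $\rho$ is smooth and strictly positive. Let $L=\Delta-\nabla\log\rho\cdot\nabla$ be the Witten Laplacian. We write $K_p(M,\rho)$ and $K_p'(M,\rho)$ for the least constants, possibly infinite, in the inequalities
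\begin{equation}\label{eq:Riesz}
\|\dd u\|_p\le K_p\|L^{1/2}u\|_p,\qquad \|L^{1/2}u\|_p\le K_p'\|\dd u\|_p
\end{equation}
for real-valued $u\in C_{\rm c}^\infty(M)$. They are finite for the Ornstein--Uhlenbeck operator \cite{Meyer} and, more generally, under non-negative Bakry--Emery Ricci curvature \cite{Bakry}. Among the many later contributions we mention \cite{CD} (for linear growth in $p^*$), \cite{OSS, BHV} (for weak type bounds), and \cite{CJLL, CDLY} (for bounds without curvature assumptions). Van Neerven and Versendaal \cite{NV} placed \eqref{eq:Riesz} within the functional calculus of the Hodge--Dirac operator
$$D=\dd+\delta .$$
In their approach both inequalities express the boundedness of $\sgn(D)$, and this operator is built from resolvents by means of the identity $D^2=L$.

In this paper we estimate the constants from below. It turns out that the candidate $c_p$ is wrong for every $p\neq2$. For $1<p<2$ let $\mu_p$ be the positive zero of the parabolic cylinder function of order $p$ (see Subsection \ref{subsec:Hermite}).

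\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $p\ne2$. There are constants $\kappa_p>c_p$ and $\kappa_p'>c_p$, depending only on $p$, such that
$$K_p(M,\rho)\ge\kappa_p,\qquad K_p'(M,\rho)\ge\kappa_p'$$
for every complete Riemannian manifold $M$ of dimension $n\ge2$ and every weight $\rho$. For $1<p<2$ one has, more precisely, $\kappa_p>1/\mu_p>c_p$.
\end{theorem}

Taking $M=\RR^n$ and $\rho\equiv1$ we find that
$$\|R\|_{L^p(\RR^n)\to L^p(\RR^n;\RR^n)}>\cot\frac{\pi}{2p^*},\qquad n\ge2,\ p\ne2 .$$
The same strict inequality follows for the complex Riesz transform $R_1+iR_2$, for the Gaussian Riesz transform in two or more variables, and for $\sgn(D)$ whenever $n\ge2$. Lemma \ref{lem:Hermite} moreover gives
$$\liminf_{p\downarrow1}\kappa_p/c_p\ge\sqrt{\pi/2},$$
so that at this end of the scale $c_p$ is not even asymptotically correct. We do not find the exact value of the norm. Apart from the bound $1/\mu_p$, our argument also gives no numerical information about the size of the gaps.

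The proof treats $L^{1/2}u+\dd u$ as a single unknown, lying in the positive spectral subspace of $D$. In dimension one this subspace is an algebra of holomorphic functions, which is where $c_p$ comes from. If the same constant were valid in dimension two, the associated Bellman function would have to coincide, on a cone, with a multiple of the harmonic function used by Pichorides. We show that this is impossible. The main case is $K_p$ with $p>2$. Here no single plane wave of small amplitude does better than the one-dimensional ones (Remark \ref{rem:plane}). Instead we prove that a one-dimensional near-extremiser with many scales is unstable when its wave fronts are slightly bent. The cost of bending is paid only once, whereas every scale contributes a gain. This may be contrasted with the Beurling--Ahlfors transform, for which the lower bound obtained by superposing plane waves has recently been shown to be the exact norm \cite{BA}.

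Several of our tools are borrowed. The Bellman function is in the spirit of Burkholder \cite{Burk}, and it is constructed like a quasiconvex envelope \cite{Dac}. The substitution of widely separated frequencies is due to Bourgain \cite{Bourgain}; see also \cite{GMS}. The use of three resonant waves to exploit a cubic term comes from \v Sver\'ak \cite{Sverak}. The number $1/\mu_p$ is Davis's best constant \cite{Davis} in the inequality $\|\tau^{1/2}\|_p\le C\|B_\tau\|_p$ for stopped Brownian motion. Transplantation from manifolds to flat space is classical; cf. \cite{KST}.

\smallskip
Section \ref{sec:prelim} collects some elementary facts. In Section \ref{sec:HD} we pass from $\sgn(D)$ to a flat model, construct the Bellman function, and determine what it must be if Theorem \ref{thm:main} fails. In Section \ref{sec:failure} the resulting functions are ruled out.

Throughout, $1<p<\infty$, complex powers are principal branches, and $\TT=\RR/2\pi\mathbb{Z}$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $p$, and $a\eqsim b$ if $a\lesssim b\lesssim a$.

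\section{Mean values and Sturm comparison}\label{sec:prelim}

The material of this section is standard. We include the short proofs in the form in which they are needed.

\subsection{Mean values}

A \emph{trigonometric polynomial} on $\RR^d$ is a finite sum $f(x)=\sum_\xi\widehat f(\xi)e^{i\xi\cdot x}$ with arbitrary frequencies $\xi\in\RR^d$. Its \emph{mean value} $\Mv f:=\widehat f(0)$ is the limit of its averages over large cubes. The functional $\Mv$ extends to the uniform limits of trigonometric polynomials, the almost periodic functions. By the Weierstrass theorem, a continuous function of finitely many almost periodic functions is almost periodic. In particular, a trigonometric polynomial $F$ with values in $\RR^3$ has a \emph{distribution}. This is the compactly supported probability measure $\nu$ such that $\Mv\psi(F)=\int\psi\ud\nu$ for all $\psi\in C(\RR^3)$.

If $f$ and $g$ are almost periodic and $\psi$ is continuous with compact support, then
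\begin{align}
\lim_{N\to\infty}\int\psi(x)f(Nx)\ud x&=\Mv f\int\psi(x)\ud x,\label{eq:mean1}\\
\lim_{N\to\infty}\Mv_x\,g(x,Nx)&=\Mv_x\Mv_y\,g(x,y).\label{eq:mean2}
\end{align}
Both identities are clear for trigonometric polynomials and follow in general by uniform approximation.

\subsection{A comparison lemma}

Let $\ell$ be a smooth strictly positive function on an open interval $I$, let $\lambda\in\RR$, and put $\mathscr{L}y:=(\ell y')'+\lambda\ell y$.

\begin{lemma}\label{lem:Sturm}
Let $\beta\in C(I)$ satisfy $\mathscr{L}\beta\le0$ in the sense of distributions. Let $H$ be a solution of $\mathscr{L}H=0$ which is strictly positive on $(x_0,x_1)\subseteq I$ and vanishes at $x_0\in I$. Suppose that $\beta\ge f$ near $x_0$, where $f$ is $C^1$ and $f(x_0)=0\ne f'(x_0)$. Suppose also that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $x_1\in I$, $H(x_1)=0$, and $\beta(x_1)\ge0$;
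\item[\rm(ii)] $x_1=\infty$, $\int^\infty(\ell H^2)^{-1}\ud x=\infty$, and $\beta/H$ is bounded near $\infty$.
\end{enumerate}
Then $\beta=cH$ on $(x_0,x_1)$ for some constant $c\ne0$.
\end{lemma}

\begin{proof}
Put $y:=\beta/H$ and let $t$ be a primitive of $(\ell H^2)^{-1}$ on $(x_0,x_1)$. Since $(\ell H^2y')'=H\mathscr{L}\beta\le0$, the function $y$ is concave in the variable $t$. The zeros of $H$ are simple, so at a finite endpoint $H|t|$ tends to a finite positive limit. Hence in both cases $t$ ranges over all of $\RR$, and $\liminf y/|t|\ge0$ as $t\to\pm\infty$. A concave function with this property is constant. Thus $\beta=cH$, and in particular $\beta(x_0)=0$.

The function $\ell\beta'+\lambda\int\ell\beta$ is non-increasing. Therefore $\beta$ has one-sided derivatives at $x_0$ and $\beta'(x_0+)\le\beta'(x_0-)$. On the other hand, $\beta\ge f$ gives $\beta'(x_0-)\le f'(x_0)\le\beta'(x_0+)$. It follows that $cH'(x_0)=f'(x_0)\neq0$.
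\end{proof}

\subsection{The Hermite function}\label{subsec:Hermite}

Let $\gamma$ be a standard Gaussian variable and set
$$H_p(x):=\E(x+i\gamma)^p,\qquad x>0 .$$
This function is real-valued and $x^{-p}H_p(x)\to1$ as $x\to\infty$. Gaussian integration by parts gives
\begin{equation}\label{eq:Hermite}
H_p''-xH_p'+pH_p=0 ,
\end{equation}
so $e^{-x^2/4}H_p(x)$ is the parabolic cylinder function of order $p$.

\begin{lemma}\label{lem:Hermite}
For $1<p<2$ the function $H_p$ is strictly increasing and has exactly one zero $\mu_p>0$. We have $1/\mu_p>c_p$, and $1/(c_p\mu_p)\to\sqrt{\pi/2}$ as $p\downarrow1$.
\end{lemma}

\begin{proof}
The first assertion follows from
$$H_p'(x)=p\,\E\re(x+i\gamma)^{p-1}>0,\qquad H_p(0+)=\cos(\tfrac12\pi p)\,\E|\gamma|^p<0 .$$
Fix $x>0$. The derivative of $t\mapsto\re(x+i\sqrt t)^p$ equals
$$-\frac{p}{2\sqrt t}\im(x+i\sqrt t)^{p-1}=-\frac{p\sin(\pi(p-1))}{2\pi}\int_0^\infty\frac{y^{p-1}\ud y}{(x+y)^2+t},$$
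which is strictly increasing in $t$. By Jensen's inequality, $H_p(x)>\re(x+i)^p$. The right-hand side vanishes at $x=\cot(\pi/2p)=1/c_p$, and therefore $\mu_p<1/c_p$.

As $p\downarrow1$ we have $H_p'\to1$ uniformly on $(0,1]$. Hence $\mu_p\sim-H_p(0+)\sim\sqrt{\pi/2}\,(p-1)$, while $c_p\sim2/(\pi(p-1))$.
\end{proof}

\section{The Hodge--Dirac operator}\label{sec:HD}

Let $M$ be a complete Riemannian manifold of dimension $n\ge2$. We denote by $\delta$ the adjoint of the exterior derivative $\dd$ with respect to $m$. The operator $D=\dd+\delta$ is self-adjoint on the space of square integrable forms. Its square preserves the degree, commutes with $\dd$, and restricts to $L$ on functions (see \cite{NV}). By the spectral theorem,
$$\sgn(D)=\frac2\pi\int_0^\infty D(I+t^2D^2)^{-1}\ud t$$
in the strong sense. For $u\in C_{\rm c}^\infty(M)$ this gives $\sgn(D)L^{1/2}u=\dd u$ and
\begin{equation}\label{eq:sqrt}
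\sgn(D)\ud u=L^{1/2}u=\frac2\pi\int_0^\infty(I+t^2L)^{-1}Lu\ud t .
\end{equation}
Thus $\sgn(D)$ fixes the form $L^{1/2}u+\dd u$ and interchanges its two components. The constants in \eqref{eq:Riesz} measure how different the $L^p$-norms of these components can be.

In \cite{NV} a curvature hypothesis is used to control the resolvents in all degrees. For lower bounds we only need degree zero. There the semigroup is sub-Markovian, so the operators $(I+t^2L)^{-1}$ are contractive on $L^p(M,m)$ without any such hypothesis. In particular, the integral in \eqref{eq:sqrt} converges in $L^p(M,m)$.

\begin{lemma}\label{lem:quasimode}
For all complex-valued $u\in C_{\rm c}^\infty(M)$ and $\lambda>0$,
$$\|L^{1/2}u-\lambda u\|_p\le\lambda^{-1}\|Lu-\lambda^2u\|_p .$$
\end{lemma}

\begin{proof}
Subtracting the scalar version of \eqref{eq:sqrt} from \eqref{eq:sqrt} we obtain
$$L^{1/2}u-\lambda u=\frac2\pi\int_0^\infty(I+t^2L)^{-1}(L-\lambda^2)u\,\frac{\dd t}{1+t^2\lambda^2},$$
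and it remains to take norms.
\end{proof}

\subsection{The flat model}

Let $\Pol$ be the space of real trigonometric polynomials on $\RR^2$, and let $A$ be the multiplier $Ae^{i\xi\cdot x}=|\xi|e^{i\xi\cdot x}$. For $w\in\Pol$ we put
$$\Ff w:=(Aw,\nabla w).$$
These fields take values in $\RR\times\RR^2$, whose points we write as $X=(a,v)$. They belong to the positive spectral subspace of the flat Hodge--Dirac operator, since $D\Ff w=\Ff Aw$. We write $\ee:=(1,0)\in\RR^2$. The constants of Theorem \ref{thm:main} are defined as the least constants such that
$$\Mv|\nabla w|^p\le\kappa_p^p\,\Mv|Aw|^p,\qquad\Mv|Aw|^p\le(\kappa_p')^p\,\Mv|\nabla w|^p,\qquad w\in\Pol .$$

\begin{proposition}[Transplantation]\label{prop:transplant}
We have $K_p(M,\rho)\ge\kappa_p$ and $K_p'(M,\rho)\ge\kappa_p'$.
\end{proposition}

\begin{proof}
Let $w\in\Pol$. We may assume that $\widehat w(0)=0$, and we regard $w$ as a function on $\RR^n$. Choose normal coordinates at a point $o\in M$ and a non-zero real $\chi\in C_{\rm c}^\infty(\RR^n)$. For small $h>0$ put
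$$u_{\xi,h}(x):=\chi(x/\sqrt h)e^{i\xi\cdot x/h},\qquad u_h:=h\sum_\xi\widehat w(\xi)u_{\xi,h}.$$
These functions are supported in a set of measure $O(h^{n/2})$, on which the metric is Euclidean up to $O(h)$. Direct differentiation gives $(h^2L-|\xi|^2)u_{\xi,h}=O(h^{1/2})$ uniformly. By Lemma \ref{lem:quasimode} with $\lambda=|\xi|/h$,
$$\big\|L^{1/2}u_h-\chi(\cdot/\sqrt h)(Aw)(\cdot/h)\big\|_p=O(h^{1/2+n/2p}).$$
Also $|\dd u_h|=|\chi(\cdot/\sqrt h)|\,|(\nabla w)(\cdot/h)|+O(h^{1/2})$ on the support. It now follows from \eqref{eq:mean1} that, as $h\downarrow0$,
$$h^{-n/2}\|L^{1/2}u_h\|_p^p\to\rho(o)\|\chi\|_p^p\,\Mv|Aw|^p,\qquad
h^{-n/2}\|\dd u_h\|_p^p\to\rho(o)\|\chi\|_p^p\,\Mv|\nabla w|^p .$$
The result is obtained by applying \eqref{eq:Riesz} to $u_h$.
\end{proof}

\subsection{The Bellman function}

We shall argue by contradiction, starting from the following assumption.

\begin{hypothesis}[Validity of the constant $C$]\label{hyp}
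We have $0<C<\infty$, $V$ is one of the functions
$$V_1(a,v):=|v|^p-C^p|a|^p,\qquad V_2(a,v):=|a|^p-C^p|v|^p,$$
and $\Mv V(\Ff w)\le0$ for all $w\in\Pol$.
\end{hypothesis}

For $V_1$ this says that $\kappa_p\le C$, and for $V_2$ that $\kappa_p'\le C$.

\begin{definition}[$D$-concavity]
A continuous real function $U$ on an open set $O\subseteq\RR\times\RR^2$ is called \emph{$D$-concave} if
$$\Mv U(X+\Ff w)\le U(X)$$
whenever $X\in O$, $w\in\Pol$, and the closure of the range of $X+\Ff w$ is contained in $O$.
\end{definition}

\begin{theorem}[Existence of a $D$-concave majorant]\label{thm:Bellman}
Under Hypothesis \ref{hyp} there is a $D$-concave function $B\ge V$ on $\RR\times\RR^2$ which is positively homogeneous of degree $p$ and depends only on $|a|$ and $|v|$. The function $\beta(\theta):=B(\sin\theta,\ee\cos\theta)$ satisfies $\beta''+p^2\beta\le0$ in the sense of distributions.
\end{theorem}

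\begin{proof}
For $w\in\Pol$ let $V^w(X):=\Mv V(X+\Ff w)$, a continuous function of $X$, and put
$$B:=\sup_{w\in\Pol}V^w .$$
Then $B$ is lower semicontinuous with values in $(-\infty,\infty]$, $B\ge V$, and $B(0)=0$. It is homogeneous of degree $p$. Composing $w$ with orthogonal maps and replacing $w(x)$ by $-w(-x)$, we see that $B$ depends only on $|a|$ and $|v|$.

\smallskip
\emph{Step 1} -- Fix $X$ and $w$, and let $\nu$ be the distribution of $F:=X+\Ff w$. We claim that
\begin{equation}\label{eq:super}
\int B\ud\nu\le B(X).
\end{equation}
Let $w_1,\dots,w_J\in\Pol$ have mean value zero, let $\pi_1,\dots,\pi_J$ be real polynomials on $\RR^3$, and consider
$$w^{(N)}(x):=w(x)+\frac1N\sum_{j=1}^J\pi_j(F(x))\,w_j(Nx).$$
This is an element of $\Pol$. Since $|\xi+N\eta|=N|\eta|+O(1)$, we have, uniformly in $x$,
$$X+\Ff w^{(N)}(x)=F(x)+\sum_{j=1}^J\pi_j(F(x))\,(\Ff w_j)(Nx)+O(1/N).$$
Letting $N\to\infty$ and using \eqref{eq:mean2},
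$$B(X)\ge\int\Mv_y\,V\Big(Y+\sum_{j=1}^J\pi_j(Y)\,\Ff w_j(y)\Big)\ud\nu(Y).$$
The right-hand side depends continuously on $\pi_j\in L^p(\nu)$, and the polynomials are dense in this space. We may therefore take for the $\pi_j$ the indicators of a Borel partition of $\RR^3$. A suitable partition gives
$$B(X)\ge\int\max_{1\le j\le J}V^{w_j}\ud\nu .$$
By the Lindel\"of property, $B$ is the supremum of countably many of the functions $V^w$. So \eqref{eq:super} follows by monotone convergence.

\smallskip
\emph{Step 2} -- Put $U(b+ia):=B(a,b\ee)$ for $a,b\in\RR$. With $w=r\cos x_1$, \eqref{eq:super} states that the average of $U$ over any circle is at most its value at the centre. Since $U(0)=0$, the function $U$ is superharmonic on $\CC$ and locally integrable (see \cite{Ransford}). As $U(re^{i\theta})=r^p\beta(\theta)$, we find that $\beta$ is integrable and $\beta''+p^2\beta\le0$.

Consequently $\beta$ agrees almost everywhere with the sum of a concave function and a $C^1$-function. A superharmonic function is everywhere the limit of its averages over shrinking discs, so $U$ is finite and continuous. The same is then true of $B$, and \eqref{eq:super} says that $B$ is $D$-concave.
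\end{proof}

For the critical values of $C$ the function $B$ can be identified on a cone. Let
$$\Sigma:=\{z\in\CC\setminus\{0\}:\ |\arg z|<\pi/2p\},\qquad O_\Sigma:=\{(a,v):\ |v|+ia\in\Sigma\},$$
and define
$$\Phi(a,v):=\re(|v|+ia)^p,\qquad\Psi_\gamma(a,v):=\E(a+i\gamma|v|)^p\quad(a>0),$$
where $\gamma$ is either a standard Gaussian or a Rademacher variable.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let Hypothesis \ref{hyp} be satisfied.
\begin{enumerate}
\item[\rm(1)] Let $C=c_p$, and let either $V=V_1$ and $p>2$, or $V=V_2$ and $p<2$. Then $B$ is a non-zero multiple of $\Phi$ on $O_\Sigma$.
\item[\rm(2)] Let $C=c_p$, $V=V_2$, and $p>2$. Then $B$ is a non-zero multiple of $\Psi_\gamma$ near the point $(1,0)$, with $\gamma$ Rademacher.
\item[\rm(3)] Let $C=1/\mu_p$, $V=V_1$, and $p<2$. Then $B$ is a non-zero multiple of $\Psi_\gamma$ near the point $(1,0)$, with $\gamma$ Gaussian.
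\end{enumerate}
\end{proposition}

\begin{proof}
(1): In both cases $f(\theta):=V(\sin\theta,\ee\cos\theta)$ has simple zeros at $\pm\pi/2p$, and $\beta\ge f$. Lemma \ref{lem:Sturm}(i), with $\ell=1$, $\lambda=p^2$ and $H(\theta)=\cos p\theta$, shows that $\beta(\theta)=c\cos p\theta$ for $|\theta|<\pi/2p$, with $c\ne0$.

(2): The same argument applies to $\theta\mapsto B(\cos\theta,\ee\sin\theta)=\beta(\frac12\pi-\theta)$. It gives $B(a,v)=c\re(a+i|v|)^p$ near $(1,0)$.

(3): Here we use waves perpendicular to $v$. Put $W(a,t):=B(a,\sqrt t\,\ee)$ for $t>0$. Taking $w=\epsilon\cos x_2$ in the definition of $D$-concavity,
$$\frac1{2\pi}\int_0^{2\pi}W(a+\epsilon\cos\theta,\,t+\epsilon^2\sin^2\theta)\ud\theta\le W(a,t).$$
We integrate against a non-negative test function, divide by $\epsilon^2$, and let $\epsilon\to0$. This yields $\partial_a^2W+2\partial_tW\le0$. By homogeneity $W(a,t)=t^{p/2}y(a/\sqrt t)$, where $y(x):=B(x,\ee)$, and therefore
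$$y''-xy'+py\le0 .$$
Furthermore $y(x)=O(x^p)$ as $x\to\infty$, and $y(x)\ge1-(x/\mu_p)^p$ for $x>0$. In view of \eqref{eq:Hermite} we may apply Lemma \ref{lem:Sturm}(ii) with $\ell(x)=e^{-x^2/2}$, $\lambda=p$, $H=H_p$ and $x_0=\mu_p$. Thus $y=cH_p$ on $(\mu_p,\infty)$ with $c\neq0$. By homogeneity and continuity, $B=c\Psi_\gamma$ on $\{a>\mu_p|v|\}$.
\end{proof}

\section{Failure of $D$-concavity}\label{sec:failure}

From now on $p\ne2$. We show that none of the functions in Proposition \ref{prop:rigid} is $D$-concave.

\subsection{Resonant waves}

\begin{proposition}\label{prop:triple}
No non-zero multiple of $\Psi_\gamma$ is $D$-concave on a neighbourhood of $(1,0)$.
\end{proposition}

\begin{proof}
Taylor's formula gives, for small $a$ and $v$,
$$\Psi_\gamma(1+a,v)=1+pa+\binom p2(a^2-|v|^2)+\binom p3(a^3-3a|v|^2)+O(a^4+|v|^4).$$
Let $\xi_1,\xi_2,\xi_3\in\RR^2$ be unit vectors with sum zero, and let $w(x):=\sum_{j=1}^3\cos(\xi_j\cdot x)$. Then $Aw=\Delta w=w$, $\Mv w=0$, $\Mv w^2=\Mv|\nabla w|^2$, and
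$$\Mv w^3=\tfrac32,\qquad\Mv(w|\nabla w|^2)=\tfrac12\Mv(w^2\Delta w)=\tfrac34 .$$
Hence
$$\Mv\Psi_\gamma((1,0)+\epsilon\Ff w)=1-\frac34\binom p3\epsilon^3+O(\epsilon^4).$$
Since $\binom p3\neq0$, this takes values on both sides of $\Psi_\gamma(1,0)=1$ for arbitrarily small $\epsilon$.
\end{proof}

\subsection{Bending the wave fronts}

Our remaining task is to prove the following result.

\begin{theorem}[Transverse instability]\label{thm:bend}
Neither $\Phi$ nor $-\Phi$ is $D$-concave on $O_\Sigma$.
\end{theorem}

For $z\in\Sigma$ we put
$$G(z):=z^p,\qquad\omega(z):=\frac{\re G'(z)}{\re z}.$$
Since $\Sigma$ is a proper subsector of the right half-plane, $|\omega(z)|\lesssim|z|^{p-2}$.

\begin{remark}\label{rem:plane}
Let $w$ be a plane wave with $Aw$ of amplitude $\epsilon$, making an angle $\alpha$ with $v$. Then
$$\Mv\Phi((a,v)+\Ff w)-\Phi(a,v)=\tfrac14\epsilon^2\sin^2\alpha\,(\omega-\re G'')(|v|+ia)+O(\epsilon^3).$$
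For $p>2$ one has $\omega<\re G''$ on $\Sigma$, so to second order such a wave never increases the mean value of $\Phi$. The gain will have to come from an interaction of several waves.
\end{remark}

An \emph{analytic polynomial} is a trigonometric polynomial on $\TT$ with only non-negative frequencies. We call a pair $(z,\zeta)$ of analytic polynomials \emph{admissible} if $\Mv z=1$, $\Mv\zeta=0$, and $z$ takes its values in $\Sigma$. Since $\Sigma$ is convex, the holomorphic extension of $z$ then maps the closed unit disc into $\Sigma$. Hence $G(z)$ and $G''(z)$ have only non-negative frequencies, and their mean values are $1$ and $p(p-1)$. On analytic polynomials with mean value zero the operator $A=-i\,\dd/\dd x$ is invertible, and
\begin{equation}\label{eq:CR}
(\re\zeta)'+iA\re\zeta=iA\zeta .
\end{equation}
For admissible pairs we define
$$E(z,\zeta):=\tfrac12\re\Mv\big(G''(z)\,A\zeta\,\overline{A^{-1}\zeta}\big).$$

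\begin{lemma}[Second variation]\label{lem:second}
Let $s\in\{-1,1\}$ and suppose that $s\Phi$ is $D$-concave on $O_\Sigma$. Then for all admissible pairs $(z,\zeta)$,
$$s\Big\{\Mv\big(\omega(z)(1+\re\zeta)^2\big)-p(p-1)-E(z,\zeta)\Big\}\le0 .$$
\end{lemma}

\begin{proof}
By \eqref{eq:CR} there is a real trigonometric polynomial $u$ on $\TT$ with $1+u'+iAu=z$. Put $\phi:=1+\re\zeta$, fix $k>0$, and consider
$$w_\epsilon(x_1,x_2):=u(x_1)+\epsilon\,\phi(x_1)\cos kx_2,\qquad\Lambda(\epsilon):=\Mv\Phi((0,\ee)+\Ff w_\epsilon).$$
For small $\epsilon$ the field $(a,v)=(0,\ee)+\Ff w_\epsilon$ takes values in a compact subset of $O_\Sigma$. We have $\Lambda(0)=\re\Mv G(z)=1=\Phi(0,\ee)$. So $s\Lambda$ has a local maximum at $0$, and $s\Lambda''(0)\le0$.

On the perturbation, $A=|D|$ acts as the multiplier $A_k=(A^2+k^2)^{1/2}$ in the variable $x_1$. Thus
$$|v|+ia=z+\epsilon(\phi'+iA_k\phi)\cos kx_2+\epsilon^2\frac{k^2\phi^2\sin^2kx_2}{2\re z}+O(\epsilon^3),$$
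and after averaging over $x_2$ we obtain
\begin{equation}\label{eq:Lambda}
2\Lambda''(0)=\re\Mv\big(G''(z)(\phi'+iA_k\phi)^2\big)+k^2\,\Mv\big(\omega(z)\phi^2\big).
\end{equation}
We now let $k\downarrow0$. The multiplier $A_k$ equals $k$ at frequency $0$, and $|j|+k^2/(2|j|)+O(k^4)$ at frequency $j\ne0$. By \eqref{eq:CR},
$$\phi'+iA_k\phi=i\big(A\zeta+k+\tfrac12k^2\re A^{-1}\zeta\big)+O(k^4),$$
so that
$$(\phi'+iA_k\phi)^2=-(A\zeta)^2-2kA\zeta-k^2-\tfrac12k^2A\zeta\,\big(A^{-1}\zeta+\overline{A^{-1}\zeta}\big)+O(k^3).$$
The functions $(A\zeta)^2$, $A\zeta$ and $A\zeta\,A^{-1}\zeta$ have only strictly positive frequencies. Their products with $G''(z)$ therefore have mean value zero. The first term on the right of \eqref{eq:Lambda} is thus equal to $-k^2(p(p-1)+E(z,\zeta))+O(k^3)$. Dividing by $k^2$ and passing to the limit proves the lemma.
\end{proof}

When the frequencies are widely separated, $E$ decouples into a sum over scales. In what follows $\theta_1,\theta_2,\dots$ are independent and uniformly distributed on $\TT$.

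\begin{lemma}[Separation of scales]\label{lem:scales}
Let $s\Phi$ be $D$-concave on $O_\Sigma$. For $1\le j\le J$ let $r_j$ and $q_j$ be continuous complex functions of $(\theta_1,\dots,\theta_{j-1})$, and put
$$Z_j:=1+\sum_{l=1}^jr_le^{i\theta_l},\qquad W_j:=\sum_{l=1}^jq_le^{i\theta_l}.$$
If all $Z_j$ take their values in $\Sigma$, then
$$s\Big\{\E\big(\omega(Z_J)(1+\re W_J)^2\big)-p(p-1)-\frac12\sum_{j=1}^J\E\big(|q_j|^2\re G''(Z_{j-1})\big)\Big\}\le0 .$$
\end{lemma}

\begin{proof}
The ranges of the $Z_j$ are compact subsets of $\Sigma$. By uniform approximation we may assume that all $r_j$ and $q_j$ are trigonometric polynomials.

We first add a single scale. Let $(z,\zeta)$ be admissible, and let $r$ and $q$ be trigonometric polynomials on $\TT$ such that $z(x)+r(x)e^{i\theta}\in\Sigma$ for all $x$ and $\theta$. Put $z_N:=z+re^{iNx}$ and $\eta_N:=qe^{iNx}$. For large integers $N$ the pair $(z_N,\zeta+\eta_N)$ is admissible, and we claim that
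\begin{equation}\label{eq:onescale}
\lim_{N\to\infty}E(z_N,\zeta+\eta_N)=E(z,\zeta)+\tfrac12\Mv\big(|q|^2\re G''(z)\big).
\end{equation}
The functions $G''(z_N)$ are uniformly bounded. By \eqref{eq:mean2} and the mean value property they converge weakly to $G''(z)$. Expand $A(\zeta+\eta_N)\,\overline{A^{-1}(\zeta+\eta_N)}$ into four terms. The term $A\zeta\,\overline{A^{-1}\zeta}$ contributes $E(z,\zeta)$ in the limit. For large $N$ the term $A\eta_N\,\overline{A^{-1}\zeta}$ has only strictly positive frequencies, and contributes nothing. The other two terms satisfy
$$A\zeta\,\overline{A^{-1}\eta_N}=O(1/N),\qquad A\eta_N\,\overline{A^{-1}\eta_N}=|q|^2+O(1/N)$$
uniformly. This proves \eqref{eq:onescale}.

Now substitute $\theta_j=N_jx$ in $Z_J$ and $W_J$. If each integer $N_j$ is large compared with its predecessors, the result is an admissible pair, to which Lemma \ref{lem:second} applies. Let first $N_J\to\infty$, then $N_{J-1}\to\infty$, and so on. Repeated use of \eqref{eq:onescale} and \eqref{eq:mean2} gives the asserted inequality.
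\end{proof}

We shall apply this to a random walk in $\Sigma$. For $z\in\Sigma$ let
$$r(z):=\tfrac12\dist(z,\partial\Sigma),\qquad\sigma(z):=\sin((p-2)\arg z),\qquad f(z):=\sigma(z)^2r(z)^2|z|^{p-2}.$$
Put $Z_0:=1$, $Y_0:=0$, and recursively, with $r_j:=r(Z_{j-1})$ and $\sigma_j:=\sigma(Z_{j-1})$,
\begin{equation}\label{eq:walk}
Z_j:=Z_{j-1}+r_je^{i\theta_j},\qquad Y_j:=Y_{j-1}-\sigma_jr_j\sin\theta_j .
\end{equation}
The total gain from the first $J$ scales will be proportional to
$$S_J:=\sum_{j=0}^{J-1}\E f(Z_j).$$
The first part of the next lemma is the place where it matters that $\Sigma$ has the critical opening $\pi/p$.

\begin{lemma}\label{lem:walk}
The following assertions hold:
\begin{enumerate}
\item[\rm(1)] $S_J\to\infty$ as $J\to\infty$;
\item[\rm(2)] $\E(|Z_J|^{p-2}Y_J^2)\lesssim S_J$ for all $J\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Pg(z)$ denote the average of $g$ over the circle with centre $z$ and radius $r(z)$. For smooth $g$, the difference $Pg(z)-g(z)$ is $r(z)^2$ times a weighted average of $\partial\bar\partial g$ over the corresponding disc. Since $r(z)\le\frac12|z|$, all points of this disc have modulus comparable to $|z|$.

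\smallskip
(1): We first note that
\begin{equation}\label{eq:fPf}
r(z)^2|z|^{p-2}\lesssim f(z)+Pf(z),\qquad z\in\Sigma .
\end{equation}
By homogeneity it suffices to consider $|z|=1$. If $|\arg z|\ge\pi/4p$, then $|\sigma(z)|\gtrsim1$, because $0<|p-2|<p$. On the compact arc $|\arg z|\le\pi/4p$ the function $Pf$ is continuous and strictly positive. This proves \eqref{eq:fPf}.

Suppose that $(S_J)$ is bounded. Since $\E Pf(Z_j)=\E f(Z_{j+1})$, it follows from \eqref{eq:fPf} that the numbers $\alpha_j:=\E(r(Z_j)^2|Z_j|^{p-2})$ are summable. From $\partial\bar\partial|z|^p=\frac14p^2|z|^{p-2}$ we get $\E|Z_{j+1}|^p-\E|Z_j|^p\lesssim\alpha_j$, so $\sup_j\E|Z_j|^p<\infty$. With $\tau:=\pi/2p-|\arg z|$ we have
$$\re z^p=|z|^p\sin p\tau\le p|z|^p\sin\tau=2p\,r(z)|z|^{p-1}.$$
The mean value property and the Cauchy--Schwarz inequality now give
$$1=\E\re Z_j^p\le2p\,\alpha_j^{1/2}\,(\E|Z_j|^p)^{1/2}\to0\quad\text{as }j\to\infty,$$
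which is absurd.

\smallskip
(2): Fix a number $\nu=\nu(p)$ with $|p-2|<\nu<p$ and put $\Theta(z):=|z|^{p-2}\cos(\nu\arg z)$. On $\Sigma$ we have $\Theta\eqsim|z|^{p-2}$, $|\nabla\Theta|\lesssim|z|^{p-3}$, and
$$\partial\bar\partial\Theta=\tfrac14\big((p-2)^2-\nu^2\big)|z|^{-2}\Theta .$$
Hence $P\Theta(z)\le\Theta(z)-\delta_p\,r(z)^2|z|^{p-4}$ for some $\delta_p>0$.

Condition on $\theta_1,\dots,\theta_{j-1}$ and write $z=Z_{j-1}$, $y=Y_{j-1}$. The increment $\eta:=Y_j-y$ has mean zero and $|\eta|\le|\sigma_j|r_j$. Denoting the integral over $\theta_j$ by $\E_j$, we obtain
\begin{align*}
\E_j\big(\Theta(Z_j)Y_j^2\big)&=P\Theta(z)y^2+2y\,\E_j\big((\Theta(Z_j)-\Theta(z))\eta\big)+\E_j\big(\Theta(Z_j)\eta^2\big)\\
&\le\Theta(z)y^2-\delta_pr_j^2|z|^{p-4}y^2+C_pr_j^2|z|^{p-3}|\sigma_jy|+C_pf(z)\\
&\le\Theta(z)y^2+C_p'f(z),
\end{align*}
where the last step uses Young's inequality. Taking expectations and summing over $j$ gives (2).
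\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bend}]
Suppose that $s\Phi$ is $D$-concave on $O_\Sigma$, where $s\in\{-1,1\}$. Let $\lambda>0$. We apply Lemma \ref{lem:scales} to the walk \eqref{eq:walk}, with
$$q_j:=(1+is\lambda\sigma_j)r_j .$$
Then $1+\re W_J=\re Z_J+s\lambda Y_J$. The first summand corresponds to a rigid bending of the wave fronts, and the second to a modulation of the individual waves. By the definition of $\omega$,
\begin{equation}\label{eq:expand}
\omega(Z_J)(1+\re W_J)^2=\re G'(Z_J)\,(\re Z_J+2s\lambda Y_J)+\lambda^2\omega(Z_J)Y_J^2 ,
\end{equation}
where
$$\re Z_J+2s\lambda Y_J=1+\sum_{j=1}^J\re\big((1+2is\lambda\sigma_j)r_je^{i\theta_j}\big).$$
By the mean value property, $G'(Z_j)$ is a martingale with expectation $p$. As a function of $\theta_j$ it has only non-negative frequencies, and its coefficient at $e^{i\theta_j}$ is $G''(Z_{j-1})r_j$. The first term on the right of \eqref{eq:expand} therefore has expectation
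$$p+\frac12\sum_{j=1}^J\E\Big(r_j^2\re\big((1-2is\lambda\sigma_j)G''(Z_{j-1})\big)\Big).$$
Since $\im G''(z)=p(p-1)|z|^{p-2}\sigma(z)$, this equals
$$p+\frac12\sum_{j=1}^J\E\big(r_j^2\re G''(Z_{j-1})\big)+s\lambda\,p(p-1)S_J .$$
We insert this in Lemma \ref{lem:scales} and use $|q_j|^2=(1+\lambda^2\sigma_j^2)r_j^2$. The two sums not involving $\lambda$ cancel, and we are left with
$$\lambda\,p(p-1)S_J\le s\,p(p-2)+s\lambda^2\Big\{\frac12\sum_{j=1}^J\E\big(\sigma_j^2r_j^2\re G''(Z_{j-1})\big)-\E\big(\omega(Z_J)Y_J^2\big)\Big\}.$$
By Lemma \ref{lem:walk}(2), the expression in braces is bounded in absolute value by $C_pS_J$. Thus
$$\lambda\big(p(p-1)-C_p\lambda\big)S_J\le p|p-2|,\qquad J\ge1 .$$
For small $\lambda>0$ this contradicts Lemma \ref{lem:walk}(1).
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:transplant} and Lemma \ref{lem:Hermite} it suffices to exclude the four possibilities
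$$\kappa_p\le c_p\ \ (p>2),\qquad\kappa_p'\le c_p\ \ (p<2),\qquad\kappa_p'\le c_p\ \ (p>2),\qquad\kappa_p\le1/\mu_p\ \ (p<2).$$
In each of them Hypothesis \ref{hyp} holds, and Theorem \ref{thm:Bellman} provides a $D$-concave function $B$. In the first two cases Proposition \ref{prop:rigid}(1) contradicts Theorem \ref{thm:bend}. In the last two, parts (2) and (3) of Proposition \ref{prop:rigid} contradict Proposition \ref{prop:triple}.
\end{proof}

\end{document}
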